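\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\bR{{\mathbf{R}}}
\def\bE{{\mathbf{E}}}
\def\cN{{\cal N}}
\def\cX{{\cal X}}
\def\cE{{\cal E}}
\def\e{{\rm e}}
\def\KL{{\rm KL}}
\def\Prob{{\rm Prob}}
\def\qed{\hfill$\Box$}

\title{Recovery of $N$-Convex Functions on Unions of Convex Sets\\ with Square-Root-Logarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We estimate an $N$-convex function of a signal which belongs to the union of $I$ convex compact sets. Suppose that some estimate, however hard to compute, has $\epsilon$-risk $\bar\rho$ with $\bar K$ observations. The Bisection estimate of Juditsky and Nemirovski guarantees any risk above $2\bar\rho$ once the sample size is multiplied by a factor of order at least $\ln(NI/\epsilon)/\ln(1/\epsilon)$. In the Gaussian observation scheme we attain risk $(1+\epsilon)\bar\rho$ with the square root of this factor, by solving polynomially many convex programs. Nothing is assumed about the dimension or the geometry of the sets, and no procedure making polynomially many oracle calls can improve the order of the factor. In the Poisson and Discrete schemes the upper bound holds with one more factor, the square root of the logarithm of the dynamic range of the parameters.
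\end{abstract}

\section{Introduction}
Consider first the Gaussian case of our problem. We observe
\[
\omega_k=Ax+\xi_k,\quad 1\le k\le K\qquad[\xi_k\sim\cN(0,I_m)\hbox{ independent}],
\]
where the signal $x$ lies in one of $I$ given convex compact sets, and we want the value $f(x)$. The function $f$ is continuous and {\sl $N$-convex}: each of its sublevel and superlevel sets is the union of at most $N$ convex compact sets. An estimate is {\sl $(\rho,\epsilon)$-reliable} if, for every admissible signal, its error exceeds $\rho$ with probability at most $\epsilon$. Suppose that a $(\bar\rho,\epsilon)$-reliable estimate using $\bar K$ observations exists. How many observations does an estimate built by convex optimization need in order to do as well?

For a linear form on one convex set, affine estimates are near-optimal, as shown by Donoho \cite{Don} in the Gaussian case and by Juditsky and Nemirovski \cite{JN09} in other good observation schemes (o.s.'s). Cai and Low \cite{CL} treated linear forms on unions in the Gaussian o.s. The closest earlier work is \cite{JN20}. Its Bisection estimate, a relative of the binary search of \cite{DL}, is $(\rho,\epsilon)$-reliable for any given $\rho>2\bar\rho$ in every good o.s., with
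\begin{equation}\label{old}
K=\left\lceil\frac{2\ln(2LNI/\epsilon)}{\ln([4\epsilon(1-\epsilon)]^{-1})}\,\bar K\right\rceil,
\end{equation}
where $L$ is the number of bisection steps \cite[Proposition 4.2]{JN20}. The logarithm of the number of sets comes from the test for unions of \cite{GJN}, and it reappears in the later paper \cite{JN22}. These analyses use the reference estimate only to conclude that each {\sl pair} of sets can be told apart. Under that weaker premise the logarithm is unavoidable, as one sees by testing $0$ against the basic orths.

We use the reference estimate on all the sets at once. Our main result, Proposition \ref{main}, gives for $\epsilon\le1/4$ a $((1+\epsilon)\bar\rho,\epsilon)$-reliable estimate with
\begin{equation}\label{new}
K\le C\bar K\sqrt{\frac{\kappa\ln(NI/\epsilon)}{\ln(1/\epsilon)}},
\end{equation}
where $C$ is an absolute constant. Thus the logarithm goes under the square root, while the factor 2 in the risk and the dependence on $L$ disappear.
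\begin{itemize}
\item In the {\sl Gaussian o.s.}, $\kappa=1$ for all sets and all dimensions. Proposition \ref{lower} shows that (\ref{new}) is then of optimal order among procedures making polynomially many oracle calls.
\item In the {\sl Poisson} and {\sl Discrete o.s.'s}, $\kappa$ is of order at most the logarithm of the largest factor by which an entry of the parameter can vary. In the Discrete o.s.\ we assume $\bar K\ge\ln(1/\epsilon)$, and $\kappa\le\ln(\e+m\bar K)$ always.
\end{itemize}
We do not know whether $\kappa$ can be removed in the last two schemes, and we do not treat abstract good o.s.'s. The constant $C$ is large, and the running time is polynomial in the magnitude of the parameters rather than in its logarithm.

The construction borrows several standard tools: multiplicative weights \cite{FS}, online gradient descent \cite{Z}, the PAC-Bayes inequality \cite{McA}, and a choice of center which keeps the total weight from growing whatever the truth is, as in defensive forecasting \cite{VTS}. Multiplicative weights have been used to compute nearly optimal tests for finitely many simple hypotheses, see \cite{AF}. The difficulty here is that each hypothesis is a convex set of arbitrary size, over which the error of a nonlinear test cannot in general be maximized efficiently.

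Section \ref{prelim} fixes notation. Section \ref{colors} presents a new test for unions of convex hypotheses, and Section \ref{recov} turns it into an estimate. All proofs are in the Appendix.

\section{Preliminaries: observation schemes and detectors}\label{prelim}
\subsection{Observation schemes}
An observation has density $p_\mu$, $\mu\in\bR^m$. It is $\cN(\mu,I_m)$ in the Gaussian o.s., and has independent Poisson$(\mu_k)$ entries in the Poisson o.s.\ ($\mu>0$). In the Discrete o.s.\ it equals $k$ with probability $\mu_k>0$. The last scheme will be reduced to the Poisson one, so until Section \ref{recov} we consider only the first two.

For real $t>0$, an {\sl observation of duration $t$} has distribution $P^t_\mu=\cN(t\mu,tI_m)$, respectively Poisson$(t\mu)$. The sum of $K$ ordinary observations is a sufficient statistic and has duration $K$. Conversely, by randomization and without knowing $\mu$, an observation of duration $t_1+\dots+t_r$ can be split into independent ones of durations $t_1,\dots,t_r$.

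Let $Y$ be a compact set of parameters, and let $\mu_k^+$, $\mu_k^-$ be the largest and smallest values of $\mu_k$ on $Y$. We put $\kappa(Y,t)=1$ in the Gaussian o.s., and otherwise
\[
\kappa(Y,t)=\ln\Big(\e+\min\Big\{\max_k\mu_k^+/\mu_k^-,\ t\sum_k\mu_k^+\Big\}\Big).
\]
By $\Gamma\ge1$ we denote a known upper bound on all $|\mu_k|$, and outside the Gaussian case also on all $1/\mu_k$.

\subsection{Detectors}
A {\sl detector} is an affine function $\phi(\omega)=\phi_0+h^T\omega$. For $\omega$ of duration $t$ we write $\phi[\omega]=t\phi_0+h^T\omega$. Then $\ln\bE_{\omega\sim P^t_\mu}\e^{\phi[\omega]}=t\Phi(\phi;\mu)$, where
\[
\Phi(\phi;\mu)=\phi_0+h^T\mu+\tfrac12\|h\|_2^2\ \hbox{ (Gaussian)},\qquad
\Phi(\phi;\mu)=\phi_0+\sum_k\mu_k(\e^{h_k}-1)\ \hbox{ (Poisson)}.
\]
This function is convex in $\phi$ and {\sl affine in $\mu$}. Let $\phi_{\mu\nu}=\frac12\ln(p_\mu/p_\nu)$ and $H(\mu,\nu)=-\ln\int\sqrt{p_\mu p_\nu}$, so that $H$ equals $\frac18\|\mu-\nu\|_2^2$, respectively $\frac12\sum_k(\sqrt{\mu_k}-\sqrt{\nu_k})^2$. Direct computation gives
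\begin{gather}
\Phi(-\phi_{\mu\nu};\mu)=\Phi(\phi_{\mu\nu};\nu)=-H(\mu,\nu),\label{F1}\\
\Phi(2\phi_{\mu\nu};\lambda)=\begin{cases}(\mu-\nu)^T(\lambda-\nu),&\hbox{Gaussian o.s.,}\\
\sum_k(\mu_k-\nu_k)(\lambda_k-\nu_k)/\nu_k,&\hbox{Poisson o.s.}\end{cases}\label{F2}
\end{gather}
The {\sl risk} of a test is its largest probability of rejecting a true hypothesis. We use the following consequence of \cite[Proposition 3.2]{GJN}. If two hypotheses are unions of at most $N$ convex compact sets each, and $H\ge h$ between them, then the {\sl pairwise test}, obtained by minimizing $H$ over each pair of sets, has risk at most $N\e^{-th}$ with an observation of duration $t$.

When counting work, we treat convex programs as solved exactly, and count an evaluation of an elementary function or a draw from a standard distribution as one operation.

\section{Inferring colors}\label{colors}
\subsection{The problem}
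We are given nonempty convex compact parameter sets $B_i$ (``blue'') and $R_j$ (``red''), with unions $B$ and $R$. We have to tell the color of the true parameter $\mu_*\in B\cup R$. The pairs $\ell=(i,j)$ are at most $M$ in number. Our premise is that for some $n\ge1$ and $s\ge\ln4$:
\begin{quote}
{\bf (T)} there exists a randomized test with risk $\le\e^{-12s}$ which uses an observation of duration $n$.
\end{quote}
This test is never computed. It enters only through the following lemma.

\begin{lemma}\label{sep}
Assume {\bf (T)}. Let $(\mu,\nu)$ be a random pair with finitely many values in $B\times R$. Given this pair, draw $\zeta=(\zeta^+,\zeta^-)\sim P^{2n}_\mu\times P^{2n}_\nu$, and put $\widehat\mu(\zeta)=\bE\{\mu|\zeta\}$, $\widehat\nu(\zeta)=\bE\{\nu|\zeta\}$. Then
\[
\bE\, H(\widehat\mu(\zeta),\widehat\nu(\zeta))\ge s/(8n).
\]
\end{lemma}
See Section \ref{pr:sep} for the proof.

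\subsection{Outline}
Each pair $\ell$ carries a weight and two trial points, $\mu_\ell\in B_i$ and $\nu_\ell\in R_j$. By Lemma \ref{sep}, the detector comparing the posterior means of the trial points, given an {\sl artificial} observation drawn from $(\mu_\ell,\nu_\ell)$, separates $\mu_\ell$ from $\nu_\ell$ on average. The cost of using these detectors for all pairs at once is not $\ln M$. It is the information which the artificial observation carries about $\ell$, of order $n\kappa r$, where $r$ is the spread of the trial points.

The spread is paid for with real data. If it is large, one half of the observations discriminates between the pairs at rate $r$. The total gain available in this way is about $\ln M$, so over duration $K$ we can afford $r\approx K^{-1}\ln M$. The other half of the observations then has to supply evidence $Ks/n$ exceeding $n\kappa K^{-1}\ln M$, and this is where the square root comes from. Gradient steps on the trial points extend the resulting inequalities to the whole sets.

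\subsection{The test: construction}
The control parameters are a duration $K$, a number $\kappa\ge\kappa(B\cup R,n)$, and a number of steps $T$. Put
\[
\Delta=K/T,\qquad \Lambda=K/(32\kappa n).
\]
Split an observation of duration $2K$ into $\omega_1,\dots,\omega_T$, each of duration $\Delta$, and $\omega'$, of duration $K$.
\begin{enumerate}
\item {\bf Initialization.} For each $\ell=(i,j)$, set $W_\ell=1$ and pick any $\mu_\ell\in B_i$, $\nu_\ell\in R_j$.
\item {\bf Step $t$, $1\le t\le T$.} Objects built at this step get the additional index $t$ when needed.
\begin{enumerate}
\item Set $w_\ell=W_\ell/\sum_{\ell'}W_{\ell'}$, $\bar\mu=\sum_\ell w_\ell\mu_\ell$, $\bar\nu=\sum_\ell w_\ell\nu_\ell$, and
\[
u_\ell=\phi_{\mu_\ell\bar\mu},\qquad u'_\ell=\phi_{\nu_\ell\bar\nu},\qquad r_\ell=H(\mu_\ell,\bar\mu)+H(\nu_\ell,\bar\nu).
\]
\item Let $\widehat\mu(\cdot)$, $\widehat\nu(\cdot)$ be the posterior means of Lemma \ref{sep} for the prior giving mass $w_\ell$ to $(\mu_\ell,\nu_\ell)$, and let $v(\zeta)=\phi_{\widehat\mu(\zeta)\widehat\nu(\zeta)}$. For each $\ell$, draw $\zeta_\ell\sim Q_\ell:=P^{2n}_{\mu_\ell}\times P^{2n}_{\nu_\ell}$ and set $v_\ell=v(\zeta_\ell)$.
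\item Form the affine functions
\begin{align*}
a_\ell(\mu)&=-\Phi(-u_\ell;\mu)-\Lambda\Phi(-v_\ell;\mu)-r_\ell/2,\\
b_\ell(\nu)&=-\Phi(-u'_\ell;\nu)-\Lambda\Phi(v_\ell;\nu)-r_\ell/2,
\end{align*}
and set $g_\ell=a_\ell(\mu_\ell)+b_\ell(\nu_\ell)$.
\item Multiply $W_\ell$ by $\exp\{(u_\ell+u'_\ell)[\omega_t]-\Delta g_\ell\}$. Replace $\mu_\ell$ with the Euclidean projection of $\mu_\ell-T^{-1/2}\nabla a_\ell$ onto $B_i$, and $\nu_\ell$ with that of $\nu_\ell-T^{-1/2}\nabla b_\ell$ onto $R_j$.
\end{enumerate}
\item {\bf Output.} For each $\ell=(i,j)$ compute
\begin{align*}
\alpha_\ell&=\Delta\min_{\mu\in B_i}\sum_ta_{\ell t}(\mu)-\sum_tu_{\ell t}[\omega_t]-\frac\Lambda T\sum_tv_{\ell t}[\omega'],\\
\beta_\ell&=\Delta\min_{\nu\in R_j}\sum_tb_{\ell t}(\nu)-\sum_tu'_{\ell t}[\omega_t]+\frac\Lambda T\sum_tv_{\ell t}[\omega'].
\end{align*}
Answer ``blue'' if there is $i$ with $\alpha_{ij}\le\beta_{ij}$ for all $j$, and ``red'' otherwise.
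\end{enumerate}

\subsection{The test: main result}
\begin{proposition}\label{test}
Assume {\bf (T)}, let $\delta\in(0,1)$, and let
\begin{equation}\label{Ktest}
K\ge n\max\left\{40\sqrt{\frac{\kappa\ln(5M/\delta)}{s}},\ \frac{16\,[17+\ln(5/\delta)]}{s}\right\}.
\end{equation}
Then, with $T$ polynomial in $m$, $\Gamma$, $K$ and $\ln(M/\delta)$, the test has risk at most $\delta$.
\end{proposition}
The proof is in Section \ref{pr:test}. The test accesses the sets only through projections and minimizations of linear forms, $O(MT)$ in all.

\section{Recovering $N$-convex functions}\label{recov}
\subsection{Problem's setting}
The setting is that of \cite[Section 4.2]{JN20}. We are given a Gaussian, Poisson or Discrete o.s., convex compact subsets $X_1,\dots,X_I$ of a convex compact set $\cX$, an affine map $A$ from $\cX$ to the parameter space, and a continuous $N$-convex function $f$ on $\cX$ together with the decompositions of its level sets. Observations are drawn from $p_{A(x)}$ with unknown $x\in X=\bigcup_iX_i$. We also know an interval $[a_0,b_0]\supset f(X)$.

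Given $\epsilon\in(0,1/4]$, $\bar\rho>0$ and a positive integer $\bar K$, put
\[
s=\ln(1/\epsilon),\quad \Theta=\ln(NI/\epsilon),\quad n=400\bar K,\quad \kappa=\kappa(A(X),\bar K).
\]

\subsection{The estimate: construction}
Let $L=\lceil\log_2(300I\Theta/\epsilon)\rceil$ and $\delta=\epsilon/(4L)$. Let $K_1$ be the right hand side of (\ref{Ktest}) with $M=(NI)^2$ and with $7\kappa$ in the role of $\kappa$. We use an observation of duration $t_*=3n+2K_1$. In the Discrete o.s.\ we take $\lceil2t_*\rceil$ observations, draw $K'\sim\hbox{Poisson}(t_*)$, and regard the histogram of the first $K'$ of them as a Poisson observation of duration $t_*$. If there are too few observations, we give up. In all tests below an empty hypothesis, if there is one, is the one rejected.
\begin{enumerate}
\item {\bf Localization.} Let $d_q=144(3/2)^q\bar\rho\,\Theta$, and let $\bar q\ge0$ be the least integer with $d_{\bar q}\ge b_0-a_0$. Split off independent observations of durations $n(3/4)^q$, $1\le q\le\bar q$; their total duration is below $3n$. For each $i$, start from an interval of length $d_{\bar q}$ containing $[a_0,b_0]$, and for $q=\bar q,\dots,1$ do the following. Let $a<b$ trisect the current interval. Apply the pairwise test to the $q$th observation and the hypotheses $\{x\in X_i:f(x)\le a\}$, $\{x\in X_i:f(x)\ge b\}$, and delete the outer third on the side of the rejected one. This ends with an interval $J_i$ of length $d_0$.
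\item {\bf Bisection.} Let $c_1<\dots<c_G$ be the integer multiples of $\epsilon\bar\rho/2$ within distance $2\bar\rho$ of $\bigcup_iJ_i$, and let $\rho'=(1+\epsilon/2)\bar\rho$. {\sl Test $k$} is the test of Section \ref{colors}, with the above parameters, applied to the remaining observation of duration $2K_1$ and to
\[
B=A\{x\in X:f(x)\ge c_k+\rho'\},\qquad R=A\{x\in X:f(x)\le c_k-\rho'\}.
\]
Start with $(k',k'')=(0,G+1)$. While $k''>k'+1$, run test $k=\lfloor(k'+k'')/2\rfloor$, and set $k'=k$ if it answers ``blue'' and $k''=k$ otherwise.
\item {\bf Output} $c_{k'}$ (or $a_0$ if $k'=0$).
\end{enumerate}

\subsection{The estimate: main result}
\begin{proposition}\label{main}
Suppose that there exists a $(\bar\rho,\epsilon)$-reliable estimate of $f(x)$, $x\in X$, using $\bar K$ observations. In the Discrete o.s.\ assume also that $\bar K\ge\ln(1/\epsilon)$. Then the above randomized estimate

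{\rm (i)} is $((1+\epsilon)\bar\rho,\epsilon)$-reliable;

{\rm (ii)} uses at most $C\bar K\sqrt{\kappa\ln(NI/\epsilon)/\ln(1/\epsilon)}$ observations, with an absolute constant $C$;

{\rm (iii)} is computed by a number of operations and of explicit convex programs over the given sets which is polynomial in $N$, $I$, $m$, $\bar K$, $\Gamma$, $\ln(1/\epsilon)$ and $\ln(2+(b_0-a_0)/\bar\rho)$.
\end{proposition}
See Section \ref{pr:main} for the proof.

\subsection{A lower bound}
The square root is needed already for linear forms. Consider procedures which learn about the sets $X_i$ only from an oracle. A call returns either the projection of a given point onto a given $X_i$, or the least-norm maximizer of a given linear form on it. Computation between the calls is free.

\begin{proposition}\label{lower}
For every $q\ge1$ there is $c_q>0$ with the following property. Let $I\ge512$ be even, $1/I\le\epsilon\le1/4$ and $\bar K\ge1$. Let a randomized procedure make at most $I^q$ oracle calls and use
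\[
K\le c_q\bar K\sqrt{\ln I/\ln(1/\epsilon)}
\]
Gaussian observations. Then there is a problem with $I$ sets, linear $f$, and $m,\Gamma=O(q\ln I)$, which admits a $(0,\epsilon)$-reliable estimate using $\bar K$ observations, and on which the procedure is not $(\rho,\epsilon)$-reliable for any $\rho<1$.
\end{proposition}
The proof, in Section \ref{pr:lower}, hides a vertex outside a ball, a device familiar from oracle lower bounds for the diameter of a convex body \cite{BGK}. For $\epsilon<1/I$ and linear $f$, the Gaussian bound (\ref{new}) is $O(\bar K)$.

\appendix
\section{Proofs}
We write $\KL$ for the Kullback--Leibler divergence.

\subsection{Proof of Lemma \ref{sep}}\label{pr:sep}
Let $\epsilon_0=\e^{-12s}$, and let $\varphi(\omega)\in[0,1]$ be the probability that the test in {\bf (T)} answers ``blue.''

\paragraph{1$^0$. Gaussian o.s.} With $Z\sim\cN(0,I_m)$, put
\[
F(\xi)=\ln\bE\big\{\epsilon_0+(1-\epsilon_0)\varphi\big(\sqrt{n/2}\,(\xi+Z)\big)\big\}.
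\]
The vector $\nabla F(\xi)$ is the mean of a distribution whose density with respect to $\cN(0,I_m)$ is at most $1/\epsilon_0$. The divergence of any distribution from $\cN(0,I_m)$ is at least half the squared norm of its mean, so $\|\nabla F\|_2^2\le24s$.

If $\xi\sim\cN(\sqrt{2n}\lambda,I_m)$, then $\sqrt{n/2}(\xi+Z)\sim P^n_\lambda$. By concavity of the logarithm, $\bE F(\xi)\le\ln(2\epsilon_0)$ for $\lambda\in R$. Since $\ln(\epsilon_0+(1-\epsilon_0)p)\ge(1-p)\ln\epsilon_0$ on $[0,1]$, we have $\bE F(\xi)\ge\epsilon_0\ln\epsilon_0$ for $\lambda\in B$. These bounds differ by at least $11s$.

Take $Z$ independent of $(\mu,\nu,\zeta)$, and for $\tau\in[0,1]$ let
\[
\xi_\tau=\frac{\tau\zeta^++(1-\tau)\zeta^-}{\sqrt{2n}}+\sqrt{2\tau(1-\tau)}\,Z.
\]
Given $(\mu,\nu)$, this vector is $\cN(\sqrt{2n}[\tau\mu+(1-\tau)\nu],I_m)$. Differentiating $\bE F(\xi_\tau)$ in $\tau$ and then conditioning on $(\zeta,Z)$, we get
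\begin{align*}
11s&\le\sqrt{2n}\int_0^1\bE\{\nabla F(\xi_\tau)^T(\mu-\nu)\}d\tau
=\sqrt{2n}\int_0^1\bE\{\nabla F(\xi_\tau)^T(\widehat\mu-\widehat\nu)\}d\tau\\
&\le\big(48ns\,\bE\|\widehat\mu-\widehat\nu\|_2^2\big)^{1/2}.
\end{align*}
Hence $\bE H(\widehat\mu,\widehat\nu)\ge121s/(384n)\ge s/(8n)$.

\paragraph{2$^0$. Poisson o.s.: labels.} We may generate $\zeta$ as follows. Draw $z\sim P^{2n}_{\mu+\nu}$ and put $z_k$ numbered balls in cell $k$. Independently give each ball $l$ of cell $k$ the label $\sigma_l=1$ with probability $\mu_k/(\mu_k+\nu_k)$, and $\sigma_l=0$ otherwise. Then $\zeta^+$ counts the ones and $\zeta^-$ the zeros in each cell. Let $U_z$ be the uniform distribution on the labelings, and put
\[
{\cal D}=\bE\,\KL\big(\hbox{Law}(\sigma|z)\,\|\,U_z\big).
\]
We shall show that $s\le{\cal D}\le8n\bE H(\widehat\mu,\widehat\nu)$.

Given $(\mu,\nu)$, the probability of $(z,\sigma)$ is $\prod_k\e^{-2n(\mu_k+\nu_k)}(2n)^{z_k}\mu_k^{\zeta^+_k}\nu_k^{\zeta^-_k}/z_k!$. Therefore, for a ball $l$ in cell $k$, the probability of $\sigma_l=1$ given $z$ and the other labels is $\widehat\mu_k/(\widehat\mu_k+\widehat\nu_k)$, evaluated at the counts of the other balls. The entropy of $\sigma$ is at least the sum of the entropies of its entries, each conditioned on the others. Also, the divergence of Bernoulli$(p)$ from Bernoulli$(1/2)$ is at most $(2p-1)^2$. With $S_k=(\widehat\mu_k-\widehat\nu_k)^2/(\widehat\mu_k+\widehat\nu_k)^2$ and $e_k$ the basic orths, this gives
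\begin{align*}
{\cal D}&\le\bE\sum_k\big[\zeta_k^+S_k(\zeta^+-e_k,\zeta^-)+\zeta_k^-S_k(\zeta^+,\zeta^--e_k)\big]
=2n\bE\sum_k(\mu_k+\nu_k)S_k(\zeta)\\
&=2n\bE\sum_k\frac{(\widehat\mu_k-\widehat\nu_k)^2}{\widehat\mu_k+\widehat\nu_k}\le8n\bE H(\widehat\mu,\widehat\nu).
\end{align*}
The first equality is the identity $\bE\{\pi S(\pi-1)\}=\lambda\bE S(\pi)$ for $\pi\sim\hbox{Poisson}(\lambda)$.

\paragraph{3$^0$. Poisson o.s.: lower bound on ${\cal D}$.} Fix $z$. Obtain $\sigma''$ from a labeling $\sigma$ by zeroing each entry independently with probability $1/2$. Write $\varphi(\sigma'')$ for $\varphi$ evaluated at the counts of ones in $\sigma''$, and let $\psi(\sigma)=\bE\{\varphi(\sigma'')|\sigma\}$. Put
\[
E_+=\{\psi\ge1-4\epsilon_0\},\qquad E_-=\{\psi\le4\epsilon_0\},\qquad \vartheta=\min\{U_z(E_+),U_z(E_-)\}.
\]
Let $\sigma\sim U_z$, and let $\sigma'$ be a copy of $\sigma$ which is conditionally independent of it given $\sigma''$. Then $\sigma,\sigma'$ are uniform, with independent pairs of entries of correlation $1/3$. Splitting $1=(1-\varphi(\sigma''))+\varphi(\sigma'')$, we get
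\[
\Prob\{\sigma\in E_+,\sigma'\in E_-\}\le\bE\{1_{E_+}(\sigma)(1-\psi(\sigma))\}+\bE\{1_{E_-}(\sigma')\psi(\sigma')\}\le8\epsilon_0.
\]
By Borell's reverse hypercontractivity, in the form of \cite[Theorem 3.4]{MOR}, two $\varrho$-correlated uniform points of the cube fall into two given sets of measure at least $\vartheta$ with probability at least $\vartheta^{2/(1-\varrho)}$. Thus $\vartheta^3\le8\epsilon_0$, that is, $\vartheta\le2\e^{-4s}$.

Let $\cE$ be the event that $\sigma\in E_+$ and the opposite labeling is in $E_-$. Under uniform labels its probability is at most $2\e^{-4s}$. Under the actual distribution of $(z,\sigma)$, the thinned counts of ones and of zeros have distributions $P^n_\mu$ and $P^n_\nu$ given $(\mu,\nu)$. So {\bf (T)} and Markov's inequality give $\Prob(\cE)\ge1/2$. By data processing,
\[
{\cal D}\ge\tfrac12\ln(\e^{4s}/2)-\ln2=2s-\tfrac32\ln2\ge s.\eqno{\Box}
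\]

\subsection{Proof of Proposition \ref{test}}\label{pr:test}
Put $\delta'=\delta/5$. We shall exclude five events, each of probability at most $\delta'$.

\paragraph{1$^0$. Choice of $T$.} The true parameter, the trial points, their averages and their posterior means all lie in the box specified by $\Gamma$. Hence there is a known $V\ge1$, polynomial in $m,\Gamma,K,\ln(1/\delta)$, which bounds
\begin{itemize}
\item the diameters of the sets, $\|\nabla a_\ell\|_2$, $\|\nabla b_\ell\|_2$ and $|\Phi(u_\ell+u'_\ell;\mu_*)|+|g_\ell|$;
\item $K|\Phi(\pm v;\mu_*)|+|v[\omega']|$ for all $v=\phi_{\mu\nu}$ with $\mu,\nu$ in the box, outside an event of probability $\le\delta'$ determined by $\omega'$.
\end{itemize}
The second item follows from the Gaussian or Poisson tail bound for $\|\omega'\|_1$. Take
\[
T=\lceil4K^2V^4+8V^2\ln(M/\delta')\rceil.
\]

\paragraph{2$^0$. Information in an artificial observation.} At each step there is a distribution $Q^0$, determined by the past and the same for all $\ell$, such that
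\begin{equation}\label{info}
\KL(Q_\ell\|Q^0)\le16n\kappa r_\ell+16.
\end{equation}
In the Gaussian o.s.\ take $Q^0=P^{2n}_{\bar\mu}\times P^{2n}_{\bar\nu}$; the divergence is $8nr_\ell$. In the Poisson o.s.\ take $Q^0=P^{2n}_{\bar\mu+\eta}\times P^{2n}_{\bar\nu+\eta}$, where $\eta_k=\mu_k^+/(n\sum_{k'}\mu_{k'}^+)$ and $\mu^+$ refers to $B\cup R$. Apply the elementary inequality
\[
a\ln(a/b)-a+b\le\big(2+\max\{0,\ln(a/b)\}\big)(\sqrt a-\sqrt b)^2
\]
to $a=[\mu_\ell]_k$ and $b=\bar\mu_k+\eta_k$, noting that $\ln(a/b)\le\kappa$. If $a\ge b$, the right hand side is at most $3\kappa(\sqrt a-\sqrt{\bar\mu_k})^2$. Otherwise it is at most $4(\sqrt a-\sqrt{\bar\mu_k})^2+4\eta_k$. Summing over $k$ gives $\KL(p_{\mu_\ell}\|p_{\bar\mu+\eta})\le8\kappa H(\mu_\ell,\bar\mu)+4/n$. The same holds for $\nu_\ell$, and (\ref{info}) follows.

\paragraph{3$^0$. The sum $\alpha_\ell+\beta_\ell$ is large for every pair.} Condition on the past before step $t$. The expression (\ref{F2}) is linear in $\mu-\nu$, so convexity of $\Phi$ in $\phi$ yields
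\begin{equation}\label{balance}
\sum_\ell w_\ell\Phi(u_\ell+u'_\ell;\mu_*)\le\tfrac12\sum_\ell w_\ell\big[\Phi(2u_\ell;\mu_*)+\Phi(2u'_\ell;\mu_*)\big]=0,
\end{equation}
however far $\mu_*$ is from the trial points. By (\ref{F1}), $g_\ell=-\Lambda[\Phi(-v_\ell;\mu_\ell)+\Phi(v_\ell;\nu_\ell)]$. As $\Phi$ is affine in its second argument, averaging over $\ell\sim w$ and $\zeta\sim Q_\ell$ lets us replace $\mu_\ell,\nu_\ell$ with their posterior means. By (\ref{F1}) and Lemma \ref{sep},
\begin{equation}\label{gain}
\sum_\ell w_\ell\bE g_\ell=2\Lambda\,\bE H(\widehat\mu,\widehat\nu)\ge\gamma:=\frac{\Lambda s}{4n}.
\end{equation}
Integrating out $\omega_t$, we see that step $t$ multiplies $\sum_\ell W_\ell$, in conditional expectation, by
\[
\sum_\ell w_\ell\bE\exp\big\{\Delta[\Phi(u_\ell+u'_\ell;\mu_*)-g_\ell]\big\}\le1-\Delta\gamma+\Delta^2V^2.
\]
Here we used (\ref{balance}), (\ref{gain}), $\Delta V\le1$, and $\e^y\le1+y+y^2$ for $|y|\le1$. Since $T\Delta^2V^2\le1$, the final weights satisfy $\bE\sum_\ell W_\ell\le M\e^{1-K\gamma}$. So with probability at least $1-\delta'$ we have $\ln W_\ell\le\ln(M/\delta')+1-K\gamma$ for all $\ell$.

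Projection onto $B_i$ does not increase the distance to any $\mu\in B_i$, whence
\[
\|\mu_{\ell,t+1}-\mu\|_2^2\le\|\mu_{\ell t}-\mu\|_2^2-2T^{-1/2}[a_{\ell t}(\mu_{\ell t})-a_{\ell t}(\mu)]+V^2/T.
\]
Summing over $t$ gives $\min_{B_i}\sum_ta_{\ell t}\ge\sum_ta_{\ell t}(\mu_{\ell t})-V^2\sqrt T$, and similarly for $b_{\ell t}$. The terms with $\omega'$ cancel in $\alpha_\ell+\beta_\ell$, and $2\Delta V^2\sqrt T\le1$. Therefore, for all $\ell$,
\begin{equation}\label{complete}
\alpha_\ell+\beta_\ell\ge-\ln W_\ell-1\ge K\gamma-\ln(M/\delta')-2.
\end{equation}

\paragraph{4$^0$. The statistics of the true set are small.} Let $\mu_*\in B_i$, and consider the pairs $\ell=(i,j)$. Put $Y(v)=-K\Phi(-v;\mu_*)-v[\omega']$. Bounding the minimum in $\alpha_\ell$ by the value at $\mu_*$, we get
\begin{equation}\label{three}
\alpha_\ell\le\sum_t\big(-\Delta\Phi(-u_{\ell t};\mu_*)-u_{\ell t}[\omega_t]\big)+\frac\Lambda T\sum_tY(v_{\ell t})-\frac\Delta2\sum_tr_{\ell t}.
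\end{equation}
The exponential of the first sum is a product of factors with conditional mean 1. So, with probability at least $1-\delta'$, this sum is at most $\ln(M/\delta')$ for all $\ell$.

For the second sum, let $Z_t=\bE_{\zeta\sim Q^0_t}\e^{Y(v_t(\zeta))}$. The observation $\omega'$ is independent of steps $1,\dots,T$, and $\bE\e^{Y(v)}=1$ for fixed $v$; hence $\bE Z_t=1$. With probability at least $1-\delta'$ we thus have
\[
T^{-1}\sum_t\ln Z_t\le\ln\Big(T^{-1}\sum_tZ_t\Big)\le\ln(1/\delta').
\]
The Donsker--Varadhan inequality and (\ref{info}) give, for all $\ell$ and $t$,
\[
\bar Y_{\ell t}:=\bE_{\zeta\sim Q_{\ell t}}Y(v_t(\zeta))\le16n\kappa r_{\ell t}+16+\ln Z_t.
\]
Given $\omega'$ outside the event of 1$^0$, the variables $Y(v_{\ell t})-\bar Y_{\ell t}$ are martingale differences bounded by $2V$. By Azuma's inequality and the choice of $T$, their average over $t$ is at most 1 for all $\ell$, except with probability $\delta'$. Since $16n\kappa\Lambda/T=\Delta/2$, the terms $r_{\ell t}$ cancel in (\ref{three}), and we obtain
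\begin{equation}\label{sound}
\alpha_{ij}\le\theta:=\ln(M/\delta')+\Lambda[17+\ln(1/\delta')]\quad\hbox{for all }j.
\end{equation}
If instead $\mu_*\in R_j$, the same argument with $u'$ and $-v$ in place of $u$ and $v$ gives $\beta_{ij}\le\theta$ for all $i$.

\paragraph{5$^0$.} By (\ref{Ktest}),
\[
\frac{K\gamma}2=\frac{K^2s}{256\kappa n^2}>3\ln(M/\delta')+2,\qquad
\frac{K\gamma}2=\frac{\Lambda Ks}{8n}\ge2\Lambda[17+\ln(1/\delta')].
\]
So (\ref{complete}) implies $\alpha_\ell+\beta_\ell>2\theta$ for all $\ell$. If $\mu_*\in B_i$, then $\alpha_{ij}\le\theta<\beta_{ij}$ for all $j$, and the answer is ``blue.'' If $\mu_*\in R_j$, then $\beta_{ij}\le\theta<\alpha_{ij}$ for all $i$, and the answer is ``red.'' \qed

\subsection{Proof of Proposition \ref{main}}\label{pr:main}
\paragraph{1$^0$. Amplification.} For $\epsilon\le1/4$ we have $4\epsilon(1-\epsilon)\le\epsilon^{1/5}$. The median of 131 independent copies of the reference estimate therefore errs by more than $\bar\rho$ with probability at most $[4\epsilon(1-\epsilon)]^{131/2}\le\epsilon^{13}$.

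In the Discrete case, a Poisson observation of duration $n$ is the histogram of a Poisson$(n)$ number of discrete observations. This number is below $131\bar K$ with probability at most $\e^{-90\bar K}\le\epsilon^{90}$. Moreover, our simulation gives up with probability at most $\e^{-t_*/3}\le\epsilon/4$.

So in all cases we may work in the Gaussian or Poisson o.s., where some estimate $\widetilde f$ using duration $n$ is $(\bar\rho,\epsilon^{12})$-reliable. It remains to bound the probability of failure there by $3\epsilon/4$.

\paragraph{2$^0$. Localization.} If $x,y\in X$ and $|f(x)-f(y)|\ge3\bar\rho$, then $\widetilde f$ tells $x$ from $y$ with risk $\le\epsilon^{12}$. The Cauchy inequality gives $\e^{-nH(A(x),A(y))}\le2\epsilon^6$, so $H(A(x),A(y))\ge s/n$.

Along a segment, the entries of the parameter are monotone, and so are their square roots in the Poisson case. Hence $H$ between the endpoints is at least the sum of its values over consecutive subsegments. If $x,y\in X_i$ and $|f(x)-f(y)|\ge d\ge3\bar\rho$, continuity of $f$ provides $\lfloor d/(3\bar\rho)\rfloor$ consecutive subsegments of $[x,y]$ on each of which $f$ changes by $3\bar\rho$. Thus
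\[
H(A(x),A(y))\ge ds/(6\bar\rho n).
\]
Let the true signal $x$ belong to $X_i$. At level $q$ we have $d=d_q/3$, so the pairwise test for this $i$ has conditional risk at most
\[
N\exp\{-8(9/8)^q\Theta s\}\le N\e^{-(8+q)\Theta}.
\]
These bounds sum to at most $\epsilon/4$. Hence $f(x)\in J_i$ with probability at least $1-\epsilon/4$.

\paragraph{3$^0$. Bisection.} Condition on the first stage, and assume $f(x)\in J_i$. We have $G+1\le300I\Theta/\epsilon$, so there are at most $L$ bisection steps. In test $k$ each color is the union of at most $NI$ convex compact sets. Comparing $\widetilde f$ with $c_k$ verifies {\bf (T)}, and $\kappa(A(X),n)\le7\kappa$. By Proposition \ref{test}, each test has risk at most $\delta$.

Let $k_-$ be the largest index with $c_k\le f(x)-\rho'$, and $k_+$ the smallest with $c_k\ge f(x)+\rho'$. They exist because the list contains all multiples of $\epsilon\bar\rho/2$ within $2\bar\rho$ of $f(x)$. For the same reason,
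\[
c_{k_-}>f(x)-\rho'-\epsilon\bar\rho/2=f(x)-(1+\epsilon)\bar\rho.
\]
Call an answer wrong if it is ``red'' with $k\le k_-$ or ``blue'' with $k\ge k_+$. Until the first wrong answer we have $k'<k_+$ and $k''>k_-$. So that answer is given at a bracket $(k',k'')$ containing $k_-$ or $k_+$ in its interior. At each depth of the bisection tree there are at most two such brackets, and they are determined by $x$ and the list. The probability of a wrong answer is therefore at most $2L\delta=\epsilon/2$.

Without wrong answers we finish with $k_-\le k'<k_+$, and then $|c_{k'}-f(x)|\le(1+\epsilon)\bar\rho$. This proves (i).

\paragraph{4$^0$.} Since $L=O(\Theta)$ and $\Theta\ge s\ge\ln4$, we have $\ln(5M/\delta)=O(\Theta)$ and
\[
\ln(5/\delta)=O(s+\ln\Theta)=O\big(s+\sqrt{\Theta/s}\big).
\]
Hence $t_*=O(n\sqrt{\kappa\Theta/s})$, which is (ii). The first stage solves at most $IN^2\bar q$ convex programs, and the second runs at most $L$ tests. The list $c_1,\dots,c_G$ is a union of $I$ arithmetic progressions and need not be written out. This gives (iii). \qed

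\subsection{Proof of Proposition \ref{lower}}\label{pr:lower}
\paragraph{1$^0$. The problems.} Put $s=\ln(1/\epsilon)$, $J=I/2$, $d=\lceil8(q+2)\ln I\rceil$ and $r^2=100\sqrt{ds}/\bar K$; note that $s\le d$. For small enough $c_q$ the bound on $K$ implies
\begin{equation}\label{small}
Kr^2\le\tfrac12\ln J.
\end{equation}
Signals are $x=(y,z,\tau)\in\bR^d\times\bR^d\times\bR$, with $A(x)=(y,z)$ and $f(x)=\tau$. Let $U\subset\bR^d$ be the ball of radius $r/2$ centered at the origin. Draw $\theta_1,\dots,\theta_J,\xi$ uniformly from $\{\pm r/\sqrt d\}^d$ and $j_*$ uniformly from $\{1,\dots,J\}$, all independently. The {\sl basic sets} are
\[
U\times\{\theta_j\}\times\{1\},\qquad\{\theta_j\}\times U\times\{-1\},\qquad1\le j\le J.
\]
In Problem $+$, replace $U$ with the convex hull of $U\cup\{\xi\}$ in the $j_*$th set of the first family, and take the signal $(\xi,\theta_{j_*},1)$. In Problem $-$, do the same in the second family, and take the signal $(\theta_{j_*},\xi,-1)$.

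In Problem $+$, signals with $\tau=1$ have $\|z\|_2=r$, and those with $\tau=-1$ have $\|z\|_2\le r/2$. If $\bar z$ is the average of the $z$-blocks of $\bar K$ observations, then $\bar K\|\bar z\|_2^2$ is noncentral $\chi^2_d$ with parameter $\lambda=\bar K\|z\|_2^2$. It deviates from $d+\lambda$ in a given direction by more than $2\sqrt{(d+2\lambda)s}+2s$ with probability at most $\epsilon$ \cite[Lemma 8.1]{Bir}. This deviation is less than $\frac38\bar Kr^2$. Thresholding at $d+\frac58\bar Kr^2$ therefore gives a $(0,\epsilon)$-reliable estimate. In Problem $-$ use the block $y$ instead.

\paragraph{2$^0$. The oracle does not reveal $\xi$.} Run the procedure with the oracle of the basic sets. An answer could differ from the true one only if the relevant block $h$ of the query is nonzero and $h^T\xi\ge r\|h\|_2/2$. Let $\cE$ be the event that this happens for some query.

If the observations were pure noise, the queries would be independent of $\xi$, and Hoeffding's inequality would bound the probability of $\cE$ by $I^q\e^{-d/8}\le I^{-2}$. The likelihood ratio of the actual observations to pure noise has second moment $\e^{2Kr^2}\le J$, by (\ref{small}). By the Cauchy inequality, the actual probability of $\cE$ is at most $\sqrt J/I\le I^{-1/2}$ in either problem.

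\paragraph{3$^0$. The observations do not reveal the sign.} Let $\bar P=\bE_\xi P^K_\xi$ and $\widehat P=J^{-1}\sum_jP^K_{\theta_j}$, as distributions on $\bR^d$. Given $\theta_1,\dots,\theta_J$, the sum of the observations has distribution $\bar P\times\widehat P$ in Problem $+$ and $\widehat P\times\bar P$ in Problem $-$. The expected total variation distance between these is at most
\[
\bE\|\widehat P-\bar P\|_1\le\Big(\bE\int(\widehat P-\bar P)^2/P^K_0\Big)^{1/2}\le\big(\e^{Kr^2}/J\big)^{1/2}\le J^{-1/4}.
\]
With the basic oracle, the procedure sees only $\theta_1,\dots,\theta_J$ and the observations. Together with 2$^0$, this shows that the probabilities of an error of size at least 1 in the two problems sum to at least $1-J^{-1/4}-2I^{-1/2}>1/2$. For some realization of one of the problems, this probability exceeds $1/4\ge\epsilon$. \qed

\begin{thebibliography}{99}
\bibitem{AF} A. Aradillas Fern\'andez, J. Blanchet, J. L. Montiel Olea, C. Qiu, J. Stoye, L. Tan. Approximate least-favorable distributions and nearly optimal tests via stochastic mirror descent. arXiv:2511.16925, 2025.
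\bibitem{Bir} L. Birg\'e. An alternative point of view on Lepski's method. In {\sl State of the Art in Probability and Statistics}, IMS Lecture Notes 36, 113--133, 2001.
\bibitem{BGK} A. Brieden, P. Gritzmann, R. Kannan, V. Klee, L. Lov\'asz, M. Simonovits. Deterministic and randomized polynomial-time approximation of radii. {\sl Mathematika} 48, 63--105, 2001.
\bibitem{CL} T. T. Cai, M. G. Low. Minimax estimation of linear functionals over nonconvex parameter spaces. {\sl Ann. Statist.} 32, 552--576, 2004.
\bibitem{Don} D. L. Donoho. Statistical estimation and optimal recovery. {\sl Ann. Statist.} 22, 238--270, 1994.
\bibitem{DL} D. L. Donoho, R. C. Liu. Geometrizing rates of convergence, II. {\sl Ann. Statist.} 19, 633--667, 1991.
\bibitem{FS} Y. Freund, R. E. Schapire. Adaptive game playing using multiplicative weights. {\sl Games Econom. Behav.} 29, 79--103, 1999.
\bibitem{GJN} A. Goldenshluger, A. Juditsky, A. Nemirovski. Hypothesis testing by convex optimization. {\sl Electron. J. Stat.} 9, 1645--1712, 2015.
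\bibitem{JN09} A. Juditsky, A. Nemirovski. Nonparametric estimation by convex programming. {\sl Ann. Statist.} 37, 2278--2300, 2009.
\bibitem{JN20} A. Juditsky, A. Nemirovski. Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355; {\sl Inf. Inference} 9, 2020.
\bibitem{JN22} A. Juditsky, A. Nemirovski. Aggregating estimates by convex optimization. {\sl Math. Stat. Learn.} 5, 55--116, 2022.
\bibitem{McA} D. A. McAllester. Some PAC-Bayesian theorems. {\sl Machine Learning} 37, 355--363, 1999.
\bibitem{MOR} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif, B. Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. {\sl Israel J. Math.} 154, 299--336, 2006; arXiv:math/0410560.
\bibitem{VTS} V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. In {\sl Proc. AISTATS}, 2005.
\bibitem{Z} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In {\sl Proc. ICML}, 928--936, 2003.
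\end{thebibliography}
\end{document}
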